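\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\defeq}{\vcentcolon=}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Reverse Santal\'o inequalities for the $L^p$-polar body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

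\begin{abstract}
Berndtsson, Mastrantonis, and Rubinstein conjectured that the $L^p$-Mahler volume is minimized by the simplex, and among symmetric bodies by the cube. For $p=1$ the symmetric case is B\l{}ocki's conjecture on Bergman kernels of tube domains. We show that in every dimension, and for every finite $p$, both bodies are strict local minimizers. Using the recently announced sharp bound for the isotropic constant, we then prove the conjecture for the simplex, with its equality case, for all $p\leq p_0(n)$. For arbitrary $p$ we obtain the conjectured exponential rate up to a factor $e^{-p/(3p+3)}$ per dimension. In particular, the lower bound for Bergman kernels of convex tube domains rises from $0.25^n$ to $0.51^n$, where the base cannot exceed $0.588\ldots$. The main tool is a form of Laplace's method that is uniform in the dimension. The conjectures remain open in their full range.
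\end{abstract}

\section{Introduction}

This article concerns lower bounds for the volume of the $L^p$-polar body of Berndtsson--Mastrantonis--Rubinstein \cite{BMR}. Throughout, $n\geq 2$ when convex bodies are discussed. Given $p\in(0,\infty)$, a convex body $K\subset\R^n$ has \textit{$L^p$-support function}
\[
h_{p,K}(y)\defeq\frac1p\log\int_K e^{p\langle x,y\rangle}\frac{\dif x}{|K|}=\frac1p\,h_{1,K}(py),
\]
and \textit{$L^p$-Mahler volume}
\[
\M_p(K)\defeq |K|\int_{\R^n}e^{-h_{p,K}(y)}\dif y=n!\,|K|\,|K^{\circ,p}|,
\]
where $K^{\circ,p}$ is the $L^p$-polar. The functional $\M_p$ is $GL(n,\R)$-invariant, multiplicative under Cartesian products, and finite exactly when $0\in\mathrm{int}\,K$ \cite{BMR}. The problem of maximizing it is solved: after a suitable translation of $K$ one has $\M_p(K)\leq\M_p(B_2^n)$, by \cite[Theorem 1.6]{BMR} and Mastrantonis \cite[Theorem 1.2]{M1}. The problem of minimizing it is the subject of the $L^p$-Mahler conjectures. Let $\Delta_n$ be a regular simplex with barycenter at the origin.

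\begin{conjecture}{\upshape\cite[Conjectures 1.3--1.4]{BMR}}\label{Conj}
Let $p\in(0,\infty]$.
\begin{enumerate}
\item[(i)] Every symmetric convex body $K\subset\R^n$ satisfies $\M_p(K)\geq\M_p([-1,1]^n)$.
\item[(ii)] Every convex body $K\subset\R^n$ satisfies $\M_p(K)\geq\M_p(\Delta_n)$.
\end{enumerate}
\end{conjecture}

Three classical problems belong to this family. The case $p=\infty$ consists of Mahler's conjectures, whose proofs were announced this year \cite{OAI1,OAI2}. For $p=1$, part (i) is B\l{}ocki's conjecture \cite{Blocki}. The limit $p\to0$ gives the strong slicing conjectures for the \textit{isotropic constant}
\[
L_K\defeq\frac{(\det\Cov(K))^{1/(2n)}}{|K|^{1/n}};
\]
see \eqref{pZero} below. Here $\Cov(K)$ is the covariance matrix of the uniform measure on $K$. The non-symmetric one is the subject of another recent preprint.

\begin{theorem}{\upshape\cite{OAI3}}\label{Slicing}
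For a convex body $K\subset\R^n$, $L_K\leq L_{\Delta_n}\leq 1/e$. Equality holds in the first inequality only if $K$ is a simplex.
\end{theorem}

For finite $p$, Conjecture \ref{Conj} was settled in the plane by Mastrantonis--Rubinstein \cite{MR2}. We have found no proof in the literature for any finite $p$ and $n\geq3$.

Our first result applies to all $p$ and $n$. Set
\[
m_p\defeq e^{1+\frac1p}\,p^{\frac1p}\,\Gamma\Big(1+\frac1p\Big),
\]
the constant in Mastrantonis's functional form of Conjecture \ref{Conj} (ii) \cite{M2}. No lower bound for $\M_p$ can grow at a larger exponential rate, because (Lemma \ref{SimplexLemma})
\begin{equation}\label{SimplexBound}
\M_p(\Delta_n)\leq(2n+2)^{\frac{p+1}{2p}}\,m_p^n.
\end{equation}

\begin{theorem}\label{GlobalThm}
Let $p\in(0,\infty)$ and $\theta_p\defeq e^{-\frac{p}{3(p+1)}}$. For a convex body $K\subset\R^n$,
\begin{equation}\label{GlobalIneq}
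\M_p(K)\geq\Big(\frac{\theta_p\,m_p}{e\,L_K}\Big)^n.
\end{equation}
Hence, by Theorem \ref{Slicing}, $\M_p(K)\geq(\theta_p m_p)^n$. For $p=1$, both statements hold with $0.874$ in place of $\theta_1$.
\end{theorem}

The loss per dimension therefore tends to zero with $p$, uniformly in $n$, and $\theta_p>0.71$ for all $p$. By comparison, Mahler's inequality and the bound $\M_p\geq\M_\infty$ give only the base $e$, while $m_1=e^2$ and $m_p\to\infty$ as $p\to0$. In each fixed dimension, the loss can be removed altogether for small $p$.

\begin{theorem}\label{SmallpThm}
For each $n$ there is $p_0(n)>0$ with the following property. For $p\in(0,p_0(n)]$ and a convex body $K\subset\R^n$,
\[
\M_p(K)\geq\M_p(\Delta_n),
\]
with equality if and only if $K$ is a simplex with barycenter at the origin.
\end{theorem}

This is deduced from Theorems \ref{Slicing} and \ref{GlobalThm} and the next result, which verifies both parts of Conjecture \ref{Conj} near the conjectured minimizers for every finite $p$. Denote by $v_\triangle(K)$ the minimum of $|P|/|K|$ over simplices $P\supset K$. For symmetric $K$, denote by $v_\square(K)$ the same minimum over symmetric parallelotopes.

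\begin{theorem}\label{LocalThm}
For each $n$ and $p_1<\infty$ there are $c,\delta>0$ such that, for all $p\in(0,p_1]$ and all convex bodies $K\subset\R^n$:
\begin{enumerate}
\item[(i)] if $K$ is symmetric and $v_\square(K)\leq1+\delta$, then $\M_p(K)\geq e^{c(v_\square(K)-1)}\M_p([-1,1]^n)$;
\item[(ii)] if $v_\triangle(K)\leq1+\delta$, then $\M_p(K)\geq e^{c(v_\triangle(K)-1)}\M_p(\Delta_n)$.
\end{enumerate}
\end{theorem}

As $c$ and $\delta$ do not degenerate when $p\to0$, part (i) also shows that the cube is a strict local maximizer of $L_K$ among symmetric bodies, modulo linear maps.

Behind Theorem \ref{GlobalThm} is an inequality for log-concave measures. For a probability measure $\mu$ on $\R^n$, write $\Lambda_\mu(y)\defeq\log\int e^{\langle x,y\rangle}\dif\mu(x)$.

\begin{theorem}\label{LaplaceThm}
Let $q>0$. For a probability measure $\mu$ on $\R^n$ with a log-concave density,
\begin{equation}\label{LaplaceIneq}
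\int_{\R^n}e^{-q\Lambda_\mu(y)}\dif y\geq\Big(\frac{2\pi}{\kappa_q}\Big)^{\frac n2}\frac{1}{\sqrt{\det\Cov(\mu)}},
\end{equation}
where $\kappa_q\leq q+\frac32$ depends only on $q$, and $\kappa_1<2.408$.
\end{theorem}

For a fixed centered $\mu$, Laplace's method shows that the two sides of \eqref{LaplaceIneq} are asymptotically equal as $q\to\infty$. The point is that a bounded shift of $q$ turns this asymptotic formula into an inequality, valid for every $q$ and every dimension.

Let us compare these results with earlier work. For $p=\infty$, local minimality is due to Nazarov--Petrov--Ryabogin--Zvavitch for the cube \cite{NPRZ} and to Kim--Reisner for the simplex \cite{KR}. As in those works, we place $K$ in a circumscribed polytope. Their arguments then use the faces of both the polytope and its polar, and the smooth body $K^{\circ,p}$ offers no such structure. Again for $p=\infty$, Klartag showed that the strong slicing conjecture implies Mahler's \cite{Klartag}. His proof uses projective maps and the symmetry between $K$ and $K^\circ$, and ours takes a different route. Theorem \ref{LaplaceThm} combines a variant of Eldan's stochastic localization \cite{Eldan} with Letwin's variance bound for quadratic forms \cite{Letwin}, whose Euclidean case is due to Chen--Klartag \cite{CK}. Klartag--Lehec recently used the same two tools to bound $L_K$ \cite{KL}. They localize $\mu$, whereas we localize the dual measure $e^{-q\Lambda_\mu}\dif y$.

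We take Theorem \ref{Slicing} from \cite{OAI3} without reproving it. Theorems \ref{LocalThm} and \ref{LaplaceThm} and the inequality \eqref{GlobalIneq} do not depend on it. The constants $p_0(n)$, $c$, $\delta$ come from compactness and are not explicit. We do not prove Conjecture \ref{Conj} (ii) for all $p$, and for part (i) our sharp result is only local.

We end with the consequence for Bergman kernels. Let $\mathcal{K}_K$ be the Bergman kernel, on the diagonal, of the tube domain $\R^n+\sqrt{-1}\,\mathrm{int}\,K$. By \cite[(42)]{MR1}, $\M_1(K-a)=(4\pi)^n|K|^2\,\mathcal{K}_K(\sqrt{-1}a)$, so Theorem \ref{GlobalThm} yields the following.

\begin{corollary}\label{BergmanCor}
For a convex body $K\subset\R^n$ and $a\in\mathrm{int}\,K$,
\[
\mathcal{K}_K(\sqrt{-1}a)\geq\frac{(0.51)^n}{|K|^2}.
\]
\end{corollary}

Mastrantonis--Rubinstein obtained the base $1/4$ at the barycenter \cite{MR1}. By \eqref{SimplexBound}, the base cannot exceed $e^2/(4\pi)=0.588\ldots$. For symmetric bodies, Nazarov's base $\pi^2/16$ \cite{Nazarov} is larger than ours, and Theorem \ref{LocalThm} (i) gives B\l{}ocki's conjectured base $\pi/4$ near the cube.

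\bigskip
\noindent\textbf{Organization}
The proofs are outlined in \S\ref{OutlineSec}, where the proposition and three lemmas behind Theorem \ref{LocalThm} are stated. An auxiliary concave function is constructed in \S\ref{ProfileSec} and used in \S\ref{LocalizationSec} to prove Theorem \ref{LaplaceThm}. In \S\ref{ConeSec} we pass to the cone over $K$ and obtain Theorem \ref{GlobalThm} and \eqref{SimplexBound}. The three lemmas are proved in \S\S\ref{WeightSec}--\ref{CutsSec}. Theorems \ref{LocalThm} and \ref{SmallpThm} follow in \S\ref{FinishSec}.

\section{Inequalities}

\subsection{Outline of the proofs}\label{OutlineSec}

To prove Theorem \ref{LaplaceThm}, we multiply $e^{-q\Lambda_\mu}$ by a random Gaussian factor that gradually concentrates at a point. At the end of this process Laplace's approximation is exact. We show that a corrected form of the approximation is a submartingale, so that its initial value bounds the integral from below. Its drift contains third and fourth derivatives of $\Lambda_\mu$. The third derivatives have a favorable sign by concavity. The covariance of the noise is chosen so that the fourth derivatives appear only through the variance of one quadratic form, to which the next theorem applies.

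\begin{theorem}{\upshape\cite[Theorem 1.2]{Letwin}}\label{LetwinThm}
Let $X$ be a centered log-concave random vector in $\R^n$ with invertible covariance matrix $G$. For a symmetric matrix $B$,
\[
\Var\langle BX,X\rangle\leq8\tr(BGBG).
\]
\end{theorem}

This is stated in \cite{Letwin} for $G=I$. The general case follows by passing to $G^{-1/2}X$.

For Theorem \ref{LocalThm}, let $P$ denote either $\Delta_n$ or $[-1,1]^n$. A function on $P$, or on a face of $P$, is called \textit{invariant} if it is preserved by all isometries of $P$, or of that face. Every isometry of a face extends to $P$, and the isometries of $P$ act transitively on the faces of each dimension. Integrals over a face $F$ are taken with respect to Lebesgue measure of dimension $\dim F$.

The first step bounds $\log\M_p(K)$ from below, for $K\subset P$, by an integral over the part of $P$ that has been cut off.

\begin{lemma}\label{WeightLemma}
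There are invariant, strictly convex functions $\rho_p\in C(P)$, depending continuously on $p\in[0,\infty)$ in the uniform norm, with the following properties.
\begin{enumerate}
\item[(i)] The average of $\rho_p$ is $1$ on each facet of $P$, and is greater than $1$ on each face of smaller dimension.
\item[(ii)] For $p>0$, a convex body $K\subset P$, and $a\in\R^n$,
\[
\log\frac{\M_p(K-a)}{\M_p(P)}\geq\frac1{|K|}\int_{P\setminus K}(\rho_p-1)\dif x.
\]
\end{enumerate}
\end{lemma}

The integrand changes sign on $\partial P$, so the convexity of $K$ must be used. It enters through the possible limits of the sets $P\setminus K$.

\begin{lemma}\label{CutsLemma}
Let $K_j\subsetneq P$ be convex bodies that contain the barycenters of all facets of $P$, with $|K_j|\to|P|$. Suppose that the uniform probability measures on $P\setminus K_j$ converge weakly to $\sigma$. Then $\sigma$ is supported on $\partial P$, and its restriction to the relative interior of each proper face $F$ has a convex density $w_F\geq0$. If $F$ is a facet, then $w_F$ vanishes at the barycenter of $F$.
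\end{lemma}

Such densities are positively correlated with $\rho_p$.

\begin{lemma}\label{CorrLemma}
Let $F$ be a face of $P$, let $\rho\in C(F)$ be invariant and strictly convex, and let $w$ be convex and integrable on the relative interior of $F$. Then
\[
\int_Fw\rho\geq\frac1{|F|}\int_Fw\int_F\rho,
\]
with equality only if $w$ is affine.
\end{lemma}

Together, the lemmas give the following statement, to which Theorem \ref{LocalThm} reduces after an affine map.

\begin{proposition}\label{LocalProp}
For each $n$ and $p_1<\infty$ there are $c,\delta>0$ with the following property. If $p\in[0,p_1]$, and $K\subset P$ is a convex body that contains the barycenters of all facets of $P$ and has $|P|\leq(1+\delta)|K|$, then
\[
\int_{P\setminus K}(\rho_p-1)\dif x\geq c\,|P\setminus K|.
\]
\end{proposition}

\subsection{A concave correction}\label{ProfileSec}

\begin{lemma}\label{ProfileLemma}
Let $q>0$. There is a concave $C^2$ function $u:[0,\infty)\to[0,\infty)$ with $u'>0$ such that $\beta\defeq\lambda u'(\lambda)$ lies in $[0,1)$ and
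\begin{equation}\label{uIneq}
u'(\lambda)\geq(1-\beta)(q+3\beta),\quad\text{for all }\lambda\geq0.
\end{equation}
Moreover, $\kappa_q\defeq\lim_{\lambda\to\infty}e^{u(\lambda)}/\lambda$ exists, $0<\kappa_q\leq q+\frac32$, and $\kappa_1<2.408$.
\end{lemma}

\begin{proof}
The function $(1-\beta)(q+3\beta)$ attains its maximum over $[0,1]$ at $\beta_0\defeq\max\{0,\frac{3-q}6\}$. Let $f$ agree with it on $[\beta_0,1]$ and be equal to this maximum on $[0,\beta_0]$. Then $f$ is $C^1$, non-increasing, positive on $[0,1)$, and $f(1)=0$. Thus $\lambda=\beta/f(\beta)$ defines an increasing $C^1$ diffeomorphism from $[0,1)$ onto $[0,\infty)$. Define $u$ by $u(0)=0$ and $u'(\lambda)=f(\beta)$. It is concave and $C^2$, it satisfies $\lambda u'(\lambda)=\beta$, and \eqref{uIneq} holds.

Put $k(\beta)\defeq f(\beta)/(1-\beta)$, so that $\log\lambda=\log\frac\beta{1-\beta}-\log k(\beta)$. Integrating $\mathrm{d}u=\beta\dif\log\lambda$ by parts,
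\[
u(\lambda)-\log\lambda=-\log\beta+(1-\beta)\log k(\beta)+\int_0^\beta\log k.
\]
Hence $\log\kappa_q=\int_0^1\log k$. If $q\geq3$, then $k(\beta)=q+3\beta$, and Jensen's inequality gives $\kappa_q\leq q+\frac32$.

If $q<3$, let $m\defeq\frac{q+3}2\in(\frac32,3)$. Then $1-\beta_0=m/3$ and $f(\beta_0)=m^2/3$, and direct integration gives
\[
\log\kappa_q=2\log m-\log3+1-\tfrac{2m}3(1-\log2).
\]
In particular, $\kappa_1=2^{10/3}/(3e^{1/3})<2.408$. The difference $D(m)\defeq\log\kappa_q-\log(q+\frac32)$ satisfies $D(\frac32)=0$, $D(2)<-0.037$, and
\[
D'(m)=\frac{4m-6}{m(4m-3)}-\frac23(1-\log2)\leq\frac{4m-6}{m(4m-3)}-0.2.
\]
The last fraction is at most $0.2$ on $[\frac32,2]$, since there $4m^2-23m+30\geq0$. It is at most $0.23$ on $[2,3]$, since $0.92m^2-4.69m+6$ has no real root. So $D\leq0$ on $[\frac32,3]$.
\end{proof}

\subsection{Localizing the dual measure}\label{LocalizationSec}

For positive definite matrices $Q$ and $G$, let
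\[
R\defeq Q^{-1/2}GQ^{-1/2},\qquad\Psi(Q,G)\defeq\log\det Q+\tr u(R).
\]
Since $u$ is $C^2$ and concave, $\Psi$ is $C^2$, and it is concave in $G$. Its gradients with respect to $G$ and $Q$ are, respectively,
\begin{equation}\label{AB}
B\defeq Q^{-1/2}u'(R)Q^{-1/2},\qquad A\defeq Q^{-1/2}\big(I-Ru'(R)\big)Q^{-1/2}.
\end{equation}
The second formula follows from the first by differentiating in $T$ the identity $\Psi(TQT^{\top},TGT^{\top})=\Psi(Q,G)+2\log|\det T|$. Both matrices are positive definite by Lemma \ref{ProfileLemma}.

\begin{proof}[Proof of Theorem \ref{LaplaceThm}]
Write $\Lambda\defeq\Lambda_\mu$. We show that for every positive definite $Q_0$,
\begin{equation}\label{GaussIneq}
\log\int_{\R^n}e^{-q\Lambda(y)-\frac12\langle Q_0y,y\rangle}\dif y\geq\frac n2\log(2\pi)-\frac12\Psi\big(Q_0,\Cov(\mu)\big).
\end{equation}
This suffices. Indeed, for $Q_0=\Cov(\mu)/\lambda$ one has $\Psi=\log\det\Cov(\mu)+n(u(\lambda)-\log\lambda)$, and \eqref{LaplaceIneq} follows by dropping the Gaussian factor and letting $\lambda\to\infty$.

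In \eqref{GaussIneq} we may assume that $\mu$ has compact support. To see this, condition $\mu$ on larger and larger balls. The covariances converge, and the logarithmic Laplace transforms converge pointwise. The latter are bounded below by $-C|y|$ by Jensen's inequality, so dominated convergence applies.

For compactly supported $\mu$, the derivatives of $\Lambda$ at $z$ are the cumulants of the log-concave probability measure $\mu_z\defeq e^{\langle\cdot,z\rangle-\Lambda(z)}\mu$. Each of them is bounded in $z$, and $G(z)\defeq\nabla^2\Lambda(z)=\Cov(\mu_z)$ is positive definite.

\smallskip
\noindent\textit{Step 1: the process.}
Let $W_t$ be a standard Brownian motion in $\R^n$. Starting from $z_0=0$ and $Q_0$, solve
\[
\mathrm{d}z_t=B_t^{1/2}\dif W_t,\qquad\mathrm{d}Q_t=A_t^{-1}B_tA_t^{-1}\dif t,
\]
where $A_t$, $B_t$, $R_t$ are evaluated at $(Q_t,G(z_t))$. The coefficients are locally Lipschitz. Since $Q_t$ increases and $G$ is bounded, $R_t$ and $B_t$ are bounded by deterministic constants. By \eqref{AB},
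\[
\frac{\mathrm{d}Q_t}{\mathrm{d}t}=Q_t^{1/2}\,u'(R_t)\big(I-R_tu'(R_t)\big)^{-2}Q_t^{1/2},
\]
which lies between $cQ_t$ and $CQ_t$ for deterministic $c,C>0$. Thus
\begin{equation}\label{Qgrowth}
e^{ct}Q_0\leq Q_t\leq e^{Ct}Q_0.
\end{equation}
The solution therefore exists for all time, and $A_t^{-1}$ is bounded on bounded time intervals.

Define a random quadratic polynomial in $y$, with Hessian $-Q_t$, by
\[
\phi_t(y)\defeq-\frac12\langle Q_0y,y\rangle+\int_0^t\langle y-z_s,A_s^{-1}\dif z_s\rangle-\frac12\int_0^t\big|B_s^{1/2}A_s^{-1}(y-z_s)\big|^2\dif s.
\]
For each $y$, $e^{\phi_t(y)}$ is a positive local martingale. By Tonelli's theorem, $Z_t\defeq\int e^{\phi_t-q\Lambda}\dif y$ satisfies
\begin{equation}\label{Zsuper}
\E Z_t\leq Z_0.
\end{equation}
It\^o's formula, applied to $z_t$ and the coefficients of $\phi_t$, gives $\nabla\phi_t(z_t)=\int_0^t(A_s^{-1}-Q_s)\dif z_s$ and
\begin{equation}\label{dphi}
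\mathrm{d}\big[\phi_t(z_t)\big]=\langle\nabla\phi_t(z_t),\mathrm{d}z_t\rangle+\tr\Big(\big(A_t^{-1}-\tfrac12Q_t\big)B_t\Big)\dif t.
\end{equation}

\smallskip
\noindent\textit{Step 2: a submartingale.}
Consider
\[
H_t\defeq\phi_t(z_t)-q\Lambda(z_t)-\tfrac12\Psi\big(Q_t,G(z_t)\big).
\]
We compute its drift, omitting the index $t$. The drift of $\Lambda(z)$ is $\frac12\tr(BG)$. The motion of $Q$ contributes $\tr(A\cdot A^{-1}BA^{-1})=\tr(A^{-1}B)$ to the drift of $\Psi$. The motion of $z$ contributes
\[
\frac12\sum_{k,l}B_{kl}\,D_G^2\Psi\,[\partial_kG,\partial_lG]+\frac12\sum_{i,j,k,l}B_{ij}B_{kl}\,\partial_{ijkl}\Lambda.
\]
The first sum is non-positive, because $\Psi$ is concave in $G$ and $B$ is positive definite. For the second, let $X$ have law $\mu_z$, translated to have mean zero. The formula for the fourth cumulant and Theorem \ref{LetwinThm} give
\[
\sum_{i,j,k,l}B_{ij}B_{kl}\,\partial_{ijkl}\Lambda=\Var\langle BX,X\rangle-2\tr(BGBG)\leq6\tr(BGBG).
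\]
Let $\lambda_i$ be the eigenvalues of $R$, and $\beta_i\defeq\lambda_iu'(\lambda_i)$. By \eqref{dphi} and \eqref{AB}, twice the drift of $H$ is at least
\[
\tr\big((A^{-1}-Q)B\big)-q\tr(BG)-3\tr(BGBG)=\sum_{i=1}^n\beta_i\Big(\frac{u'(\lambda_i)}{1-\beta_i}-q-3\beta_i\Big),
\]
which is non-negative by \eqref{uIneq}. By the bounds of Step 1 and the boundedness of the derivatives of $\Lambda$, the stochastic integrals in $H$ are square-integrable martingales on bounded time intervals. Hence
\begin{equation}\label{Hsub}
\E H_t\geq H_0=-\tfrac12\Psi\big(Q_0,\Cov(\mu)\big).
\end{equation}

\smallskip
\noindent\textit{Step 3: large times.}
Let $\gamma_t$ be the Gaussian measure with mean $z_t$ and covariance $Q_t^{-1}$. Expanding $\phi_t$ at $z_t$,
\[
Z_t=\frac{(2\pi)^{n/2}e^{\phi_t(z_t)}}{\sqrt{\det Q_t}}\int e^{\langle\nabla\phi_t(z_t),y-z_t\rangle-q\Lambda(y)}\dif\gamma_t(y).
\]
Since $G$ is bounded, \eqref{Qgrowth} gives $\int\Lambda\dif\gamma_t\leq\Lambda(z_t)+C'e^{-ct}$. By Jensen's inequality and $u\geq0$,
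\[
\log Z_t\geq\frac n2\log(2\pi)+H_t-qC'e^{-ct}.
\]
By \eqref{Zsuper}, $\log Z_0\geq\E\log Z_t$. Using \eqref{Hsub} and letting $t\to\infty$ proves \eqref{GaussIneq}.
\end{proof}

\subsection{Passing to the cone}\label{ConeSec}

Applying Theorem \ref{LaplaceThm} to the exponential measure on the cone over $K$ gives a better constant than applying it to $K$ itself. In this subsection,
\[
q\defeq1/p,\qquad r\defeq1+q,\qquad N\defeq n+1,
\]
so that $m_p=e^r\Gamma(r)q^{-q}$. For a convex body $K$ with $0\in\mathrm{int}\,K$, let
\[
\La_K(y)\defeq\int_Ke^{\langle x,y\rangle}\dif x,\qquad\Phi_K(s,y)\defeq\int_0^\infty e^{-st}\La_{tK}(y)\dif t.
\]
Note that $\La_{tK}(y)=t^n\La_K(ty)$, and
\begin{equation}\label{MpJ}
\M_p(K)=q^n|K|^rJ_K,\qquad\text{where}\quad J_K\defeq\int_{\R^n}\La_K(y)^{-q}\dif y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{GlobalThm}]
We may assume $0\in\mathrm{int}\,K$, since otherwise $\M_p(K)=\infty$. Then $\La_{tK}(y)$ increases with $t$. Hence $\Phi_K(s,y)=\infty$ for $s\leq0$, while for $s,t>0$,
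\[
\Phi_K(s,y)\geq s^{-1}e^{-st}\,t^n\La_K(ty).
\]
Choosing $t=rn/(qs)$ and integrating in $y$,
\[
\int_{\R^n}\Phi_K(s,y)^{-q}\dif y\leq\Big(\frac{eq}{rn}\Big)^{rn}s^{rN-1}J_K.
\]
Therefore,
\begin{equation}\label{ConeUpper}
\int_{\R^N}e^{rN(1-s)}\,\Phi_K(s,y)^{-q}\dif s\dif y\leq\frac{e^{rN}\Gamma(rN)}{(rN)^{rN}}\Big(\frac{eq}{rn}\Big)^{rn}J_K.
\end{equation}

Let $\mu$ be the log-concave probability measure with density $e^{-t}/(n!|K|)$ on the cone $\{(t,x):t>0,\ x\in tK\}\subset\R^N$. It satisfies $e^{\Lambda_\mu(1-s,y)}=\Phi_K(s,y)/(n!|K|)$. It is also the law of $(\tau,\tau X)$, where $X$ is uniform on $K$ and $\tau$ is an independent Gamma variable with parameter $N$. The shear $x\mapsto x-t\,\E X$ makes the covariance block diagonal, so
\[
\det\Cov(\mu)=N\big(N(N+1)\big)^n\det\Cov(K).
\]
Apply Theorem \ref{LaplaceThm} to the translate of $\mu$ by $(-rN/q,0)$. It shows that the left-hand side of \eqref{ConeUpper} is at least
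\[
(n!|K|)^{-q}\Big(\frac{2\pi}{\kappa_q}\Big)^{\frac N2}\frac1{\sqrt{\det\Cov(\mu)}}.
\]
Combining this with \eqref{MpJ} and Stirling's formula,
\[
\M_p(K)\geq e^{o(n)}\Big(\frac{r^r}{q^q}\sqrt{\frac{2\pi}{\kappa_q}}\,\frac1{eL_K}\Big)^n,
\]
where the term $o(n)$ depends only on $n$ and $q$. Now replace $K$ by the product $K^j\subset\R^{jn}$, for which $\M_p(K^j)=\M_p(K)^j$ and $L_{K^j}=L_K$. Taking $j$-th roots and letting $j\to\infty$ removes the factor $e^{o(n)}$.

This is \eqref{GlobalIneq} with $\theta_p$ replaced by
\[
\frac{r^re^{-r}}{\Gamma(r)}\sqrt{\frac{2\pi}{\kappa_q}}\geq e^{-\frac1{12r}}\sqrt{\frac r{r+\frac12}}\geq e^{-\frac1{12r}-\frac1{4r}}=\theta_p.
\]
Here we used $\Gamma(r)\leq\sqrt{2\pi}\,r^{r-1/2}e^{-r+1/(12r)}$ and $\kappa_q\leq r+\frac12$. For $p=1$, the left-hand side exceeds $4e^{-2}\sqrt{2\pi/2.408}>0.874$.
\end{proof}

\begin{lemma}\label{SimplexLemma}
The inequality \eqref{SimplexBound} holds for all $p\in(0,\infty)$.
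\end{lemma}

\begin{proof}
Write $\Delta\defeq\Delta_n$. By Pr\'ekopa's theorem, $t\mapsto\log\La_{t\Delta}(y)$ is concave. If $s(y)$ is its derivative at $t=1$, then $\La_{t\Delta}(y)\leq\La_\Delta(y)e^{s(y)(t-1)}$. Thus, for $b>0$,
\[
\Phi_\Delta(s(y)+b,y)\leq b^{-1}e^{-s(y)}\La_\Delta(y),
\]
and so
\[
\int_{\R^N}e^{-qs}\,\Phi_\Delta^{-q}\dif s\dif y\geq J_\Delta\int_0^\infty b^qe^{-qb}\dif b=\Gamma(r)q^{-r}J_\Delta.
\]
Let $v_0,\dots,v_n$ be the vertices of $\Delta$, and $\xi_i\defeq s-\langle v_i,y\rangle$. This change of variables has Jacobian $n!|\Delta|$, and $s=\sum_i\xi_i/N$. Moreover, $\Phi_\Delta=n!|\Delta|/\prod_i\xi_i$ if all $\xi_i$ are positive, and $\Phi_\Delta=\infty$ otherwise. The integral on the left therefore equals $(n!|\Delta|)^{-r}\big(\Gamma(r)(N/q)^r\big)^N$. By \eqref{MpJ},
\[
\M_p(\Delta)\leq\Big(\frac{\Gamma(r)}{q^q}\Big)^n\Big(\frac{N^N}{n!}\Big)^r.
\]
It remains to note that $N^N/n!\leq e^N\sqrt{N/(2\pi)}\leq e^n\sqrt{2N}$.
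\end{proof}

\subsection{Linearizing at the cube and the simplex}\label{WeightSec}

A change of variables gives, for any convex body $K$,
\begin{equation}\label{MpScaled}
\M_p(K)=p^{-n/2}|K|\int_{\R^n}e^{-h_{1,K}(\sqrt p\,y)/p}\dif y.
\end{equation}
Suppose that $K$ has barycenter $0$. The convex function $h_{1,K}$ then vanishes at the origin together with its gradient, and its Hessian there is $\Cov(K)$. So for some $c=c(K,p_1)>0$,
\begin{equation}\label{Dominate}
h_{1,K}(\sqrt p\,y)/p\geq c\min\{|y|,|y|^2\},\quad\text{for all }p\in(0,p_1].
\end{equation}
The left-hand side tends to $\frac12\langle\Cov(K)y,y\rangle$ as $p\to0$. By dominated convergence,
\begin{equation}\label{pZero}
\lim_{p\to0}p^{n/2}\M_p(K)=(2\pi)^{n/2}L_K^{-n}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{WeightLemma}]
For $p>0$, let $\nu_p$ be the probability measure with density proportional to $e^{-V_p}$, where $V_p(y)\defeq h_{1,P}(\sqrt p\,y)/p$. It is preserved by the isometries of $P$, and so has barycenter $0$. For $x\in P$, define
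\[
E_p(x,y)\defeq e^{\sqrt p\langle x,y\rangle-h_{1,P}(\sqrt p\,y)},\qquad\rho_p(x)\defeq\frac1p\int_{\R^n}\big(E_p(x,y)-1\big)\dif\nu_p(y).
\]
Since $P$ contains $x+t(P-x)$ for $t=(1+\sqrt p|y|)^{-1}$,
\[
E_p(x,y)\leq e^{\mathrm{diam}\,P}(1+\sqrt p\,|y|)^n.
\]
Together with \eqref{Dominate}, this justifies the differentiations and limits below.

The function $\rho_p$ is invariant, so $\nabla\rho_p(0)=0$. Since $E_p(\cdot,y)$ has average $1$ over $P$, also $\int_P\rho_p=0$. These two conditions determine $\rho_p$ from its Hessian
\[
\nabla^2\rho_p(x)=\int_{\R^n}y\otimes y\,E_p(x,y)\dif\nu_p(y).
\]
The Hessian is positive definite. It extends continuously to $(p,x)\in[0,\infty)\times P$, with the value $\Cov(P)^{-1}$ at $p=0$. This defines $\rho_0$, and proves continuity in $p$ and strict convexity.

(i) Let $\alpha_d$ be the average of $\rho_p$ over a $d$-dimensional face. For $p>0$, apply the divergence theorem to $x\rho_p(x)$, and then integrate by parts in $y$:
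\[
n\,\alpha_{n-1}=\frac1{|P|}\int_P\langle x,\nabla\rho_p(x)\rangle\dif x=\int_{\R^n}\langle y,\nabla V_p(y)\rangle\dif\nu_p(y)=n.
\]
So $\alpha_{n-1}=1$, and the same holds at $p=0$ by continuity. Next, let $F$ be a face of dimension $d\geq1$. The unique minimum point of $\rho_p$ on $F$ is fixed by the isometries of $F$, so it is the barycenter. Hence $\rho_p$ strictly increases along rays from the barycenter. As $F$ is a union of congruent pyramids over its own facets, $\alpha_d<\alpha_{d-1}$.

(ii) Since $\log t\leq t-1$,
\[
(h_{1,K}-h_{1,P})(\sqrt p\,y)=\log\int_KE_p(x,y)\frac{\dif x}{|K|}\leq\int_K\big(E_p(x,y)-1\big)\frac{\dif x}{|K|}.
\]
By \eqref{MpScaled},
\[
\frac{\M_p(K-a)}{\M_p(P)}=\frac{|K|}{|P|}\int_{\R^n}\exp\Big(\frac{\langle a,y\rangle}{\sqrt p}-\frac{(h_{1,K}-h_{1,P})(\sqrt p\,y)}p\Big)\dif\nu_p(y).
\]
Apply Jensen's inequality. The term containing $a$ integrates to zero, which leaves
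\[
\log\frac{\M_p(K-a)}{\M_p(P)}\geq-\log\frac{|P|}{|K|}-\frac1{|K|}\int_K\rho_p.
\]
Finally, $\log(|P|/|K|)\leq|P\setminus K|/|K|$ and $-\int_K\rho_p=\int_{P\setminus K}\rho_p$.
\end{proof}

\subsection{A correlation inequality on the faces}\label{CorrSec}

\begin{proof}[Proof of Lemma \ref{CorrLemma}]
We may assume $\dim F\geq1$. For an edge direction $e$ of $F$, let $T_e$ replace a function by its averages on the chords of $F$ parallel to $e$. This is an orthogonal projection in $L^2(F)$.

It is also an average of compositions with affine maps of $F$ into itself. If $F$ is a cube, these maps replace one coordinate by a constant $t\in[-1,1]$. If $F$ is a simplex, they replace two barycentric coordinates $(x_i,x_j)$ by $\big(t(x_i+x_j),(1-t)(x_i+x_j)\big)$, with $t\in[0,1]$. Thus $T_e$ preserves continuity and convexity. Let $T$ be the mean of the $T_e$ over all edge directions. It preserves invariance as well.

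The operator $T$ is a positive self-adjoint contraction of $L^2(F)$, so $T^j$ converges strongly to the projection onto its fixed space. A fixed function is fixed by every $T_e$, hence it is constant, because the edge directions span the direction space of $F$. Thus $T^j\rho$ converges in $L^2$ to the average $\bar\rho$ of $\rho$. The functions $T^j\rho$ are uniformly bounded and $w$ is integrable, so
\begin{equation}\label{Telescope}
\int_Fw(\rho-\bar\rho)=\sum_{j=0}^\infty\int_Fw\,(I-T)T^j\rho.
\end{equation}

Parametrize a chord parallel to $e$ by $t\in[-\ell,\ell]$. The map $t\mapsto-t$ is induced by a reflection of $F$, so $T^j\rho$ is even and convex on the chord. The same is true of $w(t)+w(-t)$. Both functions are therefore non-decreasing in $|t|$. By Chebyshev's integral inequality, the integral of $w\,(I-T_e)T^j\rho$ is non-negative on almost every chord. So each term of \eqref{Telescope} is non-negative.

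Suppose that the term $j=0$ vanishes. Since $\rho$ is strictly increasing in $|t|$, the sum $w(t)+w(-t)$ is constant on almost every chord, in each edge direction. Both summands are convex, so $w$ is affine on these chords. The distributional Hessian of $w$ is then positive semidefinite with zero diagonal in a basis of edge directions. Hence it vanishes, and $w$ is affine.
\end{proof}

\subsection{Limits of small cuts}\label{CutsSec}

\begin{proof}[Proof of Lemma \ref{CutsLemma}]
Let $S_j\defeq P\setminus K_j$, and let $\sigma_j$ be the uniform probability measure on $S_j$. If $x\in S_j$ is at distance $\epsilon$ from $\partial P$, then by separation $S_j$ contains half of the ball of radius $\epsilon$ about $x$. As $|S_j|\to0$, the set $S_j$ lies within distance $o(1)$ of $\partial P$. In particular, $\sigma$ is supported on $\partial P$.

There is nothing to prove at a vertex, so fix a face $F$ with $1\leq\dim F\leq n-1$. Let $U$ be a relatively open convex subset of $F$ that contains the barycenter of $F$ and whose closure lies in the relative interior. Let $C$ be the cone of vectors orthogonal to $F$ that point from $U$ into $P$, and $C_\eta\defeq\{v\in C:|v|<\eta\}$. Denote by $\pi$ the orthogonal projection onto the affine hull of $F$. For small $\eta$,
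\[
U+C_\eta=\{x\in P:\pi(x)\in U,\ |x-\pi(x)|<\eta\},
\]
and this set is at positive distance from each facet not containing $F$. We use only those $\eta$ for which $\sigma\{|x-\pi(x)|=\eta\}=0$, which excludes countably many values.

For $x\in U$, define, with volumes of dimension $n-\dim F$,
\[
f_j(x)\defeq\frac{|S_j\cap(x+C_\eta)|}{|C_\eta|},\qquad w_j(x)\defeq-\frac{|C_\eta|}{|S_j|}\log\big(1-f_j(x)\big),
\]
where $|S_j|$ is still the $n$-dimensional volume. If $x+v\in S_j$ with $v\in C_\eta$, then $v$ is within $o(1)$ of the relative boundary of $C$. Hence $f_j\to0$ uniformly on $U$. Up to a constant factor, $1-f_j$ is the volume of the parallel sections of the convex set $K_j\cap(U+C_\eta)$. It is log-concave by the Brunn--Minkowski inequality, so $w_j$ is convex and non-negative.

The image under $\pi$ of $\sigma_j|_{U+C_\eta}$ has density $|C_\eta|f_j/|S_j|$, which equals $(1+o(1))w_j$ uniformly on $U$. Thus the $w_j$ are bounded in $L^1(U)$. Being convex and non-negative, they are locally uniformly bounded, and a subsequence converges locally uniformly to a convex function $w^\eta$. By weak convergence and the choice of $\eta$, the function $w^\eta$ is the density of the image under $\pi$ of $\sigma|_{U+C_\eta}$.

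As $\eta\downarrow0$, the sets $U+C_\eta$ decrease to $U$. So $w^\eta$ decreases to a convex function $w_F\geq0$, which is the density of $\sigma|_U$. Exhausting the relative interior of $F$ by such sets $U$ gives the required density.

If $F$ is a facet with barycenter $b$, then the segment $[0,b]$ is orthogonal to $F$. It lies in $K_j$, because $0$ is the mean of the barycenters of the facets. Hence $w_j(b)=0$ for all $j$, and so $w_F(b)=0$.
\end{proof}

\subsection{Finishing the proofs}\label{FinishSec}

\begin{proof}[Proof of Proposition \ref{LocalProp}]
Suppose that no such $c,\delta$ exist. After passing to subsequences, we find bodies $K_j$ and a measure $\sigma$ as in Lemma \ref{CutsLemma}, and exponents $p^{(j)}\to p\in[0,p_1]$, such that the average of $\rho_{p^{(j)}}-1$ over $P\setminus K_j$ is less than $1/j$. Since $\rho_{p^{(j)}}\to\rho_p$ uniformly, $\int(\rho_p-1)\dif\sigma\leq0$.

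As before, let $\alpha_d$ be the average of $\rho_p$ on a $d$-dimensional face. Summing over the proper faces and using Lemmas \ref{CutsLemma} and \ref{CorrLemma},
\[
0\geq\sum_F\int_Fw_F(\rho_p-1)\geq\sum_F(\alpha_{\dim F}-1)\int_Fw_F\geq0,
\]
where the last step is Lemma \ref{WeightLemma} (i). So equality holds throughout. If $\dim F<n-1$, then $\alpha_{\dim F}>1$, and hence $w_F=0$. If $F$ is a facet, then $w_F$ is affine by Lemma \ref{CorrLemma}. It is non-negative and vanishes at an interior point, so again $w_F=0$. This is impossible, because $\sigma$ is a probability measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LocalThm}]
Choose a simplex, or in case (i) a symmetric parallelotope, of least volume containing $K$. Map it affinely onto $P$, and let $K'\subset P$ be the image of $K$. Then $\M_p(K)=\M_p(K'-a)$ for some $a\in\R^n$, and $v\defeq|P|/|K'|$ equals $v_\triangle(K)$ or $v_\square(K)$.

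It is classical that $K'$ contains the barycenter $b$ of each facet $F$ (see Klee \cite{Klee}); we recall the reason. If it does not, there is an affine function $\ell$ with $\ell(b)>0$ and $\ell<0$ on $K'\cap F$. Let $d$ be the affine function that on $P$ equals the distance to the hyperplane of $F$. It is positive on the compact set $K'\cap\{\ell\geq0\}$, so $d\geq t\ell$ on $K'$ for small $t>0$. Replace the constraint $d\geq0$ of $P$ by $d\geq t\ell$, and in case (i) change the opposite constraint symmetrically. Each change reduces the volume by $t\,\ell(b)|F|+o(t)$, contradicting minimality.

If $v\leq1+\delta$, Lemma \ref{WeightLemma} (ii) and Proposition \ref{LocalProp} now give
\[
\log\frac{\M_p(K)}{\M_p(P)}\geq c\,\frac{|P\setminus K'|}{|K'|}=c\,(v-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{SmallpThm}]
First consider simplices. In the notation of \S\ref{WeightSec}, for $a\neq0$,
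\[
\frac{\M_p(\Delta_n-a)}{\M_p(\Delta_n)}=\int e^{\langle a,y\rangle/\sqrt p}\dif\nu_p(y)>1,
\]
by Jensen's inequality. By linear invariance, the theorem holds for simplices for every $p$.

If the theorem fails, there are therefore $p^{(j)}\to0$ and convex bodies $K_j$, none of them a simplex, with $\M_{p^{(j)}}(K_j)\leq\M_{p^{(j)}}(\Delta_n)$. By Stirling's formula, $\sqrt p\,\theta_pm_p/e\to\sqrt{2\pi}$ as $p\to0$. Comparing \eqref{GlobalIneq} for $K_j$ with \eqref{pZero} for $\Delta_n$ gives
\[
\liminf_{j\to\infty}L_{K_j}\geq L_{\Delta_n}.
\]
By John's theorem and Blaschke's selection theorem, affine images of a subsequence of the $K_j$ converge to a convex body. The isotropic constant is affinely invariant and continuous, so the limit is a simplex by Theorem \ref{Slicing}. Hence $v_\triangle(K_j)\to1$ along the subsequence, while $v_\triangle(K_j)>1$. Theorem \ref{LocalThm} (ii), with $p_1=1$, then gives $\M_{p^{(j)}}(K_j)>\M_{p^{(j)}}(\Delta_n)$ for large $j$, a contradiction.
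\end{proof}

\begin{remark}
The constant $\frac32$ in Theorem \ref{LaplaceThm} cannot be lowered below $\frac56$. Indeed, let $r=1+q$, and let $\mu$ be the standard exponential law on $\R$ translated by $-r/q$. It has variance $1$, and
\[
\int_\R e^{-q\Lambda_\mu}=\frac{e^r\Gamma(r)}{r^r}\leq\sqrt{\frac{2\pi}{q+\frac56}}.
\]
If products of these measures were extremal in \eqref{LaplaceIneq}, then \S\ref{ConeSec} would give Theorem \ref{GlobalThm} with $1$ in place of $\theta_p$, that is, the sharp exponential rate for every $p$. We do not know whether they are.
\end{remark}

\end{document}
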